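\documentclass[a4paper, 10pt, twoside, notitlepage]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sp}{\mathbb{S}^{n-1}}
\newcommand{\p}{\partial}
\newcommand{\D}{\Delta}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diver}{div}

\title[The Calder\'on Problem for L\'evy Operators]{On the Calder\'on Problem for General L\'evy Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

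\begin{document}

\begin{abstract}
We show that exterior measurements determine bounded measurable local perturbations of a symmetric L\'evy operator, provided that the operator does not keep any test function within the convex hull of its support and that a mild compactness condition holds. The jump measure may be anisotropic, singular or compactly supported, and Runge approximation is not used. In particular, adding any non-zero compactly supported jump term makes the anisotropic Calder\'on problem uniquely solvable for $L^\infty$ conductivities, in every dimension and without a gauge. For stable operators with an arbitrary non-degenerate spectral measure we prove quantitative unique continuation and logarithmic stability from a spherical shell. Without translation invariance uniqueness fails, even for arbitrarily small smooth perturbations of the kernel of the fractional Laplacian.
\end{abstract}

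\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In this article we ask for which nonlocal operators a medium can be recovered from measurements taken outside of it. We work with the generators of symmetric L\'evy processes on $\R^n$, $n\geq 1$. Up to sign, these are the Fourier multipliers $L=\psi(D)$ with
\begin{align}\label{eq:psi}
\psi(\xi)=\xi\cdot A\xi+\int_{\R^n}\big(1-\cos(z\cdot\xi)\big)\,\nu(dz).
\end{align}
Here $A$ is a symmetric, positive semi-definite matrix, and the jump measure $\nu\geq0$ on $\R^n\setminus\{0\}$ is even and integrates $\min\{1,|z|^2\}$. Our standing assumption is that
\begin{align}\label{eq:E}
\psi(\xi)\to\infty \mbox{ as } |\xi|\to\infty,\quad\mbox{or}\quad \nu \mbox{ is absolutely continuous.}
\end{align}
Let $X=\{u\in L^2(\R^n): (1+\psi)^{1/2}\hat u\in L^2(\R^n)\}$ be the energy space. For a bounded open set $\Omega\subset\R^n$ let $X_\Omega$ be the closure of $C_c^\infty(\Omega)$ in $X$. The unknown medium is a local operator $P:X\to X^*$,
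\begin{align}\label{eq:P}
\la Pu,w\ra=\int_\Omega \big(a\nabla u\cdot\nabla w+(b\cdot\nabla u)w+quw\big)\,dx,
\end{align}
with coefficients in $L^\infty(\Omega)$ and $a$ a symmetric matrix. The terms $a$ and $b$ are allowed if $A$ is positive definite, in which case $X=H^1(\R^n)$. Otherwise we set $a=0$ and $b=0$. We call $P$ \emph{admissible} if $H=L+P$ induces an isomorphism $X_\Omega\to (X_\Omega)^*$. Then for every $f\in X$ there is a unique $u^f\in f+X_\Omega$ with $Hu^f=0$ in $\Omega$, and the exterior Dirichlet-to-Neumann map is
\begin{align*}
\la\Lambda f,g\ra:=\la Hu^f,g\ra,\quad f,g\in X.
\end{align*}
It only depends on the exterior values of $f$ and $g$, that is, on their classes modulo $X_\Omega$.

For $L=(-\D)^s$, Ghosh, Salo and Uhlmann \cite{GSU20} proved that $\Lambda$ determines $q$, and R\"uland and Salo \cite{RS20a} proved logarithmic stability. Extensions include drifts \cite{CLR20}, local perturbations of higher order \cite{CMRU22} and rough fractional conductivities \cite{UZ26}. These results rest on the unique continuation property of $(-\D)^s$. Garc\'ia-Ferrero and R\"uland \cite{GR20} looked for quantitative arguments which do not need the Caffarelli--Silvestre extension. Using moments and branch cuts, they treated a number of one-dimensional operators and operators which reduce to these by slicing. Stable operators with kernels supported in cones were studied in \cite{CGR22}, and the recovery of a stable kernel in \cite{Lin26}. We refer to \cite{L82} for unique continuation in the analytic category and to \cite{BS26} for a characterisation of the L\'evy operators which have this property.

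The known scheme for recovering $P$ passes through Runge approximation, i.e.\ the density of the solutions $u^f|_\Omega$. This holds if $\psi$ is not meromorphic, by an argument of Isakov (see \cite[Lemma 3.5.4]{I90} and \cite{RS20b}). For many L\'evy operators it is false. If $\nu$ has compact support, as in nonlocal diffusion and peridynamics \cite{DGLZ12}, then for every test function $\varphi$ supported deep inside $\Omega$ the source $H^t\varphi$ is supported in $\Omega$ and annihilates all solutions.

Our main result shows that a much weaker form of nonlocality suffices. We call $L$ \emph{strictly nonlocal} if there is no $v\in C_c^\infty(\R^n)\setminus\{0\}$ with $\supp Lv\subset\conv(\supp v)$.

\begin{thm}\label{thm:main}
Let $n\geq1$ and let $L$ be a strictly nonlocal operator satisfying \eqref{eq:psi} and \eqref{eq:E}. Let $\Omega\subset\R^n$ be open and bounded, and let $P_1,P_2$ be admissible. If $\Lambda_1=\Lambda_2$, then
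\begin{align*}
a_1=a_2,\quad b_1=b_2,\quad q_1=q_2\quad\mbox{a.e.\ in }\Omega.
\end{align*}
\end{thm}

The hypothesis only excludes differential operators and a very special class with exponential tails:

\begin{prop}\label{prop:classes}
Let $\nu\neq0$. Then $L$ is strictly nonlocal in each of the following cases:
\begin{enumerate}[label=(\roman*)]
\item $\int_{|z|>1}e^{t|z|}\nu(dz)<\infty$ for all $t>0$, for instance if $\nu$ has compact support,
\item $\int_{|z|>1}e^{t|z|}\nu(dz)=\infty$ for all $t>0$,
\item $\psi$ is not the restriction of a meromorphic function on $\C^n$.
\end{enumerate}
\end{prop}

Taking $A=\mathrm{Id}$ and $a_j=\gamma_j-\mathrm{Id}$, and writing $L_\nu$ for the jump part of $L$, we obtain the following consequence.

\begin{cor}\label{cor:aniso}
Let $\nu\neq0$ satisfy one of the conditions (i)--(iii). Let $\gamma_1,\gamma_2$ be real, symmetric, uniformly elliptic $L^\infty$ matrices which equal the identity outside $\Omega$. If the operators $-\diver(\gamma_j\nabla)+L_\nu$ have the same Dirichlet-to-Neumann map, then $\gamma_1=\gamma_2$ a.e.
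\end{cor}

The jumps may be arbitrarily rare and short, and a single pair of atoms suffices. For $\nu=0$ the conclusion is false because of the invariance under diffeomorphisms. Uniqueness up to this gauge is known for $L^\infty$ conductivities in the plane \cite{ALP05}. In higher dimensions the classical result \cite{SU87} concerns smooth scalar conductivities, and the recent preprint \cite{O26} concerns smooth metrics.

Neither \eqref{eq:E} nor strict nonlocality can be dropped from Theorem \ref{thm:main}, even for potentials and $\nu\neq0$ (see Remark \ref{rmk:oneD}). We do not decide the problem for the remaining meromorphic symbols in dimensions $n\geq2$, and we do not obtain a modulus of continuity for general $\nu$.

\subsection{Uniqueness by exploiting the growth of supports}

We construct no special solutions. Instead we study the sources which are supported in the set $S$ where $P_1\neq P_2$ and which produce no signal outside $\Omega$. By the Titchmarsh convolution theorem, the corresponding solutions vanish near an extreme point of $S$. There the source is created by long jumps alone, so it is more regular than a general source. If $\Lambda_1=\Lambda_2$, a duality argument transfers this gain to $P_1-P_2$ itself, and a non-zero local operator cannot have such a gain. Working at an outer point of $S$ is reminiscent of \cite{I88} and of layer stripping for resistor networks \cite{CM90}. To our knowledge the compactness argument (Proposition \ref{prop:principle}) is new.

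The argument also applies to partial data. For isotropic jumps of finite range it suffices to measure in an arbitrarily thin tube which crosses the interaction layer around $\Omega$.

\begin{thm}\label{thm:partial}
Let $L$ satisfy \eqref{eq:psi} and \eqref{eq:E}, and let $A$ and $\nu$ be invariant under $O(n)$. Assume that $\nu\neq0$ and $\delta:=\sup\{|z|:z\in\supp\nu\}<\infty$. Let $\Omega$ be open, bounded and connected, and let $U$ be a connected open set which meets $\Omega$ and contains a point at distance larger than $\delta$ from $\Omega$. If $P_1,P_2$ are admissible and $\la\Lambda_1f,g\ra=\la\Lambda_2f,g\ra$ for all $f,g\in C_c^\infty(U)$, then $P_1=P_2$.
\end{thm}

\subsection{Stability by exploiting spherical moments}

Our second method extends the moment argument of \cite{GR20} to all non-degenerate symmetric stable operators in higher dimensions. These are given by
\begin{align}\label{eq:stable}
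Lu(x)=\frac12\int_{\Sp}\int_0^\infty\big(2u(x)-u(x+\rho\omega)-u(x-\rho\omega)\big)\frac{d\rho}{\rho^{1+2s}}\,\mu(d\omega),\quad s\in(0,1),
\end{align}
where $\mu\geq0$ is a finite even measure which is not concentrated on a hyperplane. Here $\psi\simeq|\xi|^{2s}$ and $X=H^s(\R^n)$. In general $Lv$ is not smooth away from $\supp v$, so it cannot be continued analytically. We use that its spherical moments are analytic in the radius, for every $\mu$.

\begin{thm}\label{thm:stable}
Let $n\geq2$, let $L$ be as in \eqref{eq:stable} and let $W=\{r_1<|x|<r_2\}$ with $1<r_1<r_2<\infty$.
\begin{enumerate}[label=(\roman*)]
\item There is $C=C(L,W)>0$ such that for all $N\geq1$ and all $v\in H^s(\R^n)$ supported in $\overline{B_1}$
\begin{align}\label{eq:qucp}
\|v\|_{L^2}\leq Ce^{CN}\|Lv\|_{H^{-s}(W)}+CN^{-s}\|v\|_{H^s}.
\end{align}
\item Let $\Omega\subset B_1$ be a Lipschitz domain and let $q_1,q_2$ be admissible potentials. Let $M$ bound $\|q_j\|_{L^\infty}$ and the norms of $(L+q_j)^{-1}:(X_\Omega)^*\to X_\Omega$. If $\epsilon\in(0,\frac12]$ and $\|\Lambda_1-\Lambda_2\|_{\widetilde H^s(W)\to H^{-s}(W)}\leq\epsilon$, then
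\begin{align*}
\|q_1-q_2\|_{H^{-1}(\R^n)}\leq C|\log\epsilon|^{-\alpha},
\end{align*}
where $\alpha=\alpha(n,s)>0$ and $C=C(L,W,\Omega,M)$.
\end{enumerate}
\end{thm}

The exponent in \eqref{eq:qucp} is linear in the frequency $N$, as in the bound for the Hilbert transform in \cite{GR20}. The theorem includes the operator $\sum_j(-\p_{x_j}^2)^s$ from \cite[Theorem 1.1]{GR20}. This example shows that some geometric condition on $W$ is needed, in that result as well as in ours: data supported in $(2,3)^n$ do not influence $(-1,1)^n$ at all (compare \cite{CGR22}).

\subsection{The role of translation invariance}

One might expect uniqueness to be a consequence of nonlocality and uniform ellipticity alone. This is false, even for smooth kernels and measurements on the whole exterior. Let $c_{n,s}|x-y|^{-n-2s}$ be the jump kernel of $(-\D)^s$.

\begin{thm}\label{thm:cloak}
Let $n\geq1$, $s\in(0,1)$, $k\in\N$ and $0<\epsilon<c_{n,s}/2$. Let $\emptyset\neq\Omega'\Subset\Omega$ be bounded open sets. There is a real symmetric kernel $E\in C^\infty(\R^{2n})$ with
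\begin{align*}
|\p^\alpha E(x,y)|\leq\epsilon\la x\ra^{-n-2s}\la y\ra^{-n-2s},\quad|\alpha|\leq k,
\end{align*}
such that the uniformly elliptic operator
\begin{align*}
L_Ku(x)=\mathrm{p.v.}\int_{\R^n}\big(u(x)-u(y)\big)K(x,y)\,dy,\quad K(x,y)=c_{n,s}|x-y|^{-n-2s}-E(x,y),
\end{align*}
has the following property. For real $p\in C_c^\infty(\Omega')$ with $|p|<1$, the Dirichlet-to-Neumann map of $L_K+1+p$ depends on $p$ only through finitely many real numbers. In particular, there is $p\neq0$ such that the positive potentials $1+p$ and $1-p$ have the same Dirichlet-to-Neumann map.
\end{thm}

\subsection{Organisation of the article}
Part \ref{part1} contains the uniqueness results. After the preparations in Section \ref{sec:aux}, we prove the compactness principle in Section \ref{sec:principle} and Theorems \ref{thm:main} and \ref{thm:partial} in Section \ref{sec:unique}. In Part \ref{part2}, Sections \ref{sec:moments} and \ref{sec:runge} are devoted to Theorem \ref{thm:stable}, and Section \ref{sec:cloak} to Theorem \ref{thm:cloak}.

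\subsection{Notational conventions}
We use $\hat u(\xi)=\int u(x)e^{-ix\cdot\xi}dx$ and $\la x\ra=(1+|x|^2)^{1/2}$. Functions are complex-valued, the pairing $\la\cdot,\cdot\ra$ is bilinear, and $H^t$ denotes the transpose of the operator $H$. Note that $L^t=L$. The dual $X^*$ consists of the distributions $F$ with $(1+\psi)^{-1/2}\hat F\in L^2$. Coefficients are extended by zero outside $\Omega$. The space $\widetilde H^s(W)$ is the closure of $C_c^\infty(W)$ in $H^s(\R^n)$, and $H^{-s}(W)$ is its dual. For a compact set $S\neq\emptyset$ we set $h_S(\omega)=\max_{x\in S}x\cdot\omega$, and we abbreviate $h_v=h_{\supp v}$.

\part{Uniqueness without Runge Approximation}\label{part1}

\section{Auxiliary Results}\label{sec:aux}

\subsection{The exterior problem}
Let $H=L+P$ be admissible. Then $H^t$ also induces an isomorphism $X_\Omega\to(X_\Omega)^*$. We write $\tilde u^g\in g+X_\Omega$ for the solution of $H^t\tilde u^g=0$ in $\Omega$.

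\begin{lem}\label{lem:identities}
Let $F\in X^*$, and let $v,\tilde v\in X_\Omega$ solve $Hv=F$ and $H^t\tilde v=F$ in $\Omega$. Then for all $f,g\in X$
\begin{align}\label{eq:dual}
\la F-Hv,g\ra=\la F,\tilde u^g\ra,\qquad \la F-H^t\tilde v,f\ra=\la F,u^f\ra.
\end{align}
Moreover, for two admissible operators $H_j=L+P_j$,
\begin{align}\label{eq:aless}
\la(\Lambda_1-\Lambda_2)f,g\ra=\la(P_1-P_2)u_1^f,\tilde u_2^g\ra.
\end{align}
\end{lem}

\begin{proof}
The functional $F-Hv$ annihilates $\tilde u^g-g\in X_\Omega$, and $\la Hv,\tilde u^g\ra=\la H^t\tilde u^g,v\ra=0$. This gives the first identity, and the second is symmetric to it. Next, $\la\Lambda_jf,g\ra=\la H_ju_j^f,\tilde u_2^g\ra$ for $j=1,2$. Since $u_1^f-u_2^f\in X_\Omega$, we also have $\la H_2u_2^f,\tilde u_2^g\ra=\la H_2u_1^f,\tilde u_2^g\ra$. Subtracting yields \eqref{eq:aless}.
\end{proof}

\subsection{On supports}
We use the theorem of Titchmarsh and Lions \cite[Theorem 4.3.3]{H90}: if $u,w$ are non-zero, compactly supported distributions, then $u*w\neq0$ and
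\begin{align}\label{eq:titch}
h_{u*w}=h_u+h_w.
\end{align}

\begin{lem}\label{lem:gain}
Let $L$ be strictly nonlocal. There are $\omega\in\Sp$ and $d>0$ with the following property. If $v\in L^2(\R^n)\setminus\{0\}$ and both $v$ and $Lv$ have compact support, then $Lv\neq0$ and $h_{Lv}(\omega)=h_v(\omega)+d$.
\end{lem}

\begin{proof}
If no such $v$ exists, there is nothing to prove. Otherwise mollification gives $v_0\in C_c^\infty(\R^n)\setminus\{0\}$ such that $f_0:=Lv_0$ has compact support. By strict nonlocality, $\supp f_0$ contains a point outside $\conv(\supp v_0)$. Hence $d:=h_{f_0}(\omega)-h_{v_0}(\omega)>0$ for some $\omega$. For any $v$ as in the statement, taking Fourier transforms shows that $v_0*Lv=f_0*v$. The claim follows from \eqref{eq:titch}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:classes}]
Suppose that $v\in C_c^\infty(\R^n)\setminus\{0\}$ and that $f=Lv$ is supported in $\conv(\supp v)$. Then $\psi\hat v=\hat f$ with entire functions $\hat v,\hat f$, so (iii) fails.

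The directions $e\in\Sp$ for which $t\mapsto\hat v(te)$ is not identically zero form a non-empty open set, which thus contains a basis of $\R^n$. Fix $e$ in this basis. The continuous function $t\mapsto\psi(te)$ agrees with a meromorphic function, so it is analytic near $t=0$. The contributions of $A$ and of the jumps $|z|\leq1$ are entire. Hence $t\mapsto\int_{|z|>1}e^{ite\cdot z}\nu(dz)$ is analytic near $0$. A finite positive measure on $\R$ whose Fourier transform is analytic near $0$ has an exponential moment \cite[Theorem 7.1.1]{Lu70}. Since this applies to each basis vector, (ii) fails.

Finally, assume (i). Then $\psi$ is entire, and for $\tau>0$
\begin{align*}
|\hat v(i\tau e)|\int\big(\cosh(\tau e\cdot z)-1\big)\nu(dz)\leq|\hat v(i\tau e)\psi(i\tau e)|=|\hat f(i\tau e)|\leq Ce^{C\tau}.
\end{align*}
The function $\tau\mapsto\hat v(i\tau e)$ is the Laplace transform of a non-zero element of $C_c^\infty(\R)$. By the Phragm\'en--Lindel\"of principle it cannot decay faster than every exponential. Thus the integral is at most $e^{C'\tau}$ along a sequence $\tau\to\infty$, which forces $|e\cdot z|\leq C'$ on $\supp\nu$. So $\nu$ has compact support, and $L$ is the convolution with a compactly supported distribution $\kappa$ which equals $-\nu$ away from the origin. Now \eqref{eq:titch} gives $h_\kappa=h_f-h_v\leq0$. This means that $\supp\kappa\subset\{0\}$, contradicting $\nu\neq0$.
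\end{proof}

For partial data we need a local version of \eqref{eq:titch}. Results of this type for radial convolutors go back to John and are treated in \cite{V03}. We include a short proof.

\begin{lem}\label{lem:local}
Let $L$ and $\delta$ be as in Theorem \ref{thm:partial}. Let $v\in L^2(\R^n)$ have compact support disjoint from $\overline{B_\delta(y)}$. If $Lv=0$ in $B_\rho(y)$, then $v=0$ in $B_{\delta+\rho}(y)$.
\end{lem}

\begin{proof}
Let $y=0$. After mollifying and decreasing $\rho$ by an arbitrarily small amount, we may assume that $v$ is smooth and vanishes in $B_{\delta+2\eta}$ for some $\eta\in(0,\rho)$. Let $w(\cdot,t)=\cos(t|D|)v$, which solves the wave equation and is even in $t$. Let $\kappa$ be the even distribution on $\R$ with $\hat\kappa(\sigma)=\psi(\sigma e_1)$. Away from zero, $-\kappa$ is the projection of the positive measure $\nu$. Hence $\conv(\supp\kappa)=[-\delta,\delta]$. As $\psi$ is radial,
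\begin{align*}
\kappa*_tw=\cos(t|D|)Lv.
\end{align*}
Fix $|x|<\eta$. By finite speed of propagation, $w(x,t)=0$ for $|t|\leq\delta+\eta$, and $(\kappa*_tw)(x,t)=0$ for $|t|<\rho-|x|$. Put $w_\pm=\chi_{\{\pm t>0\}}w(x,\cdot)$. Then $\kappa*w_+=0$ for $t<\eta$ and $\kappa*w_-=0$ for $t>-\eta$. Consequently $\kappa*w_+=0$ for all $t<\rho-|x|$. Applying \eqref{eq:titch} to $w_+$, cut off at a large time, we infer that $w(x,t)=0$ for $|t|<\delta+\rho-|x|$.

Thus $w$ vanishes near the segment $\{0\}\times(-\delta-\rho,\delta+\rho)$. By the Holmgren--John theorem \cite{J49}, a solution of the wave equation with this property vanishes in $\{|x|+|t|<\delta+\rho\}$. Setting $t=0$ concludes the proof.
\end{proof}

\section{A Compactness Principle}\label{sec:principle}

Let $P_1,P_2$ be admissible, $H_j=L+P_j$ and $P=P_1-P_2$. We denote the coefficients of $P$ by $a,b,q$, and the union of their essential supports by $S$. This is a compact subset of $\overline\Omega$. For every $u\in X$, both $Pu$ and $P^tu$ are supported in $S$.

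\begin{prop}\label{prop:principle}
Assume \eqref{eq:E}. Let $U\subset\R^n$ be open, put $G=U\cup\Omega$, and suppose that $\la\Lambda_1f,g\ra=\la\Lambda_2f,g\ra$ for all $f,g\in C_c^\infty(U)$. Let $B=B_r(x_0)\subset G$ have the following property:
\begin{align}\label{eq:V}
v\in X_\Omega \mbox{ and } \big(H_2v=0 \mbox{ in } G\setminus S\ \mbox{ or }\ H_1^tv=0\mbox{ in } G\setminus S\big)\quad\Longrightarrow\quad v=0 \mbox{ in } B_{2r}(x_0).
\end{align}
Then $S\cap B=\emptyset$.
\end{prop}

\begin{proof}
Let $\nu_r$ be the restriction of $\nu$ to $\{|z|\geq r\}$, which is a finite measure. For $\varphi\in C_c^\infty(B)$ we set
\begin{align*}
[\varphi]:=\|\nu_r*\varphi\|_{X^*}.
\end{align*}
We argue in three steps.

\medskip
\emph{Step 1: Invisible sources.} Consider the spaces
\begin{align*}
\mathcal N_1&=\{F\in X^*:\ \supp F\subset S,\ \la F,u_1^f\ra=0\mbox{ for all }f\in C_c^\infty(U)\},\\
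\mathcal N_2&=\{F\in X^*:\ \supp F\subset S,\ \la F,\tilde u_2^g\ra=0\mbox{ for all }g\in C_c^\infty(U)\}.
\end{align*}
We claim that
\begin{align}\label{eq:gain}
|\la F,\varphi\ra|\leq C\|F\|_{X^*}[\varphi]\quad\mbox{for }F\in\mathcal N_1\cup\mathcal N_2,\ \varphi\in C_c^\infty(B).
\end{align}
Let $F\in\mathcal N_2$ and let $v\in X_\Omega$ solve $H_2v=F$ in $\Omega$, so that $\|v\|_X\leq C\|F\|_{X^*}$. By \eqref{eq:dual} the equation also holds in $U$, and hence in $G$. Since $\supp F\subset S$, the assumption \eqref{eq:V} gives $v=0$ in $B_{2r}(x_0)$. In particular $\la P_2v,\varphi\ra=0$. Outside $B_{2r}(x_0)$ we have $L\varphi=-\nu_r*\varphi$. Therefore
\begin{align*}
\la F,\varphi\ra=\la H_2v,\varphi\ra=\la v,L\varphi\ra=-\la v,\nu_r*\varphi\ra,
\end{align*}
which implies \eqref{eq:gain}. For $F\in\mathcal N_1$ we argue in the same way with $H_1^t$.

\medskip
\emph{Step 2: Duality.} By \eqref{eq:aless}, the linear space $\{Pu_1^f:f\in C_c^\infty(U)\}$ is contained in $\mathcal N_2$. Fix $\varphi\in C_c^\infty(B)$. By \eqref{eq:gain}, the functional $F\mapsto\la F,\varphi\ra$ has norm at most $C[\varphi]$ on this subspace of $X^*$. The Hahn--Banach theorem yields $w\in X$ with
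\begin{align*}
\|w\|_X\leq C[\varphi],\qquad\la Pu_1^f,\varphi-w\ra=0\quad\mbox{for all }f\in C_c^\infty(U).
\end{align*}
The second property says that $P^t(\varphi-w)\in\mathcal N_1$, so \eqref{eq:gain} can be applied once more. For $\varphi'\in C_c^\infty(B)$ we write $\la P\varphi',\varphi\ra=\la P^t(\varphi-w),\varphi'\ra+\la P\varphi',w\ra$ and obtain
\begin{align}\label{eq:key}
|\la P\varphi',\varphi\ra|\leq C\Big(\|P^t\varphi\|_{X^*}[\varphi']+[\varphi][\varphi']+\|P\varphi'\|_{X^*}[\varphi]\Big),
\end{align}
with $C$ independent of $\varphi$ and $\varphi'$.

\medskip
\emph{Step 3: Oscillating test functions.} Let $\chi,\chi'\in C_c^\infty(B)$ and $e\in\Sp$. We insert $\varphi=\chi e^{iNe\cdot x}$ and $\varphi'=\chi'e^{-iNe\cdot x}$ into \eqref{eq:key} and let $N\to\infty$. The function $|\hat\nu_r|^2/(1+\psi)$ is bounded. It tends to zero at infinity by \eqref{eq:E} and the Riemann--Lebesgue lemma. Hence, by dominated convergence,
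\begin{align}\label{eq:tozero}
[\varphi]^2=c\int\frac{|\hat\nu_r(\xi+Ne)|^2}{1+\psi(\xi+Ne)}|\hat\chi(\xi)|^2d\xi\to0,
\end{align}
and likewise $[\varphi']\to0$.

We first show that $a$ and $b$ vanish in $B$. This only needs proof if $A$ is positive definite. Then $X^*=H^{-1}(\R^n)$, so $[\varphi]+[\varphi']=O(N^{-1})$ and $\|P^t\varphi\|_{X^*}+\|P\varphi'\|_{X^*}=O(N)$. By \eqref{eq:key}, $\la P\varphi',\varphi\ra=O(1)$. On the other hand
\begin{align*}
\la P\varphi',\varphi\ra=N^2\int(e\cdot ae)\chi\chi'\,dx+O(N).
\end{align*}
As $\chi,\chi',e$ are arbitrary and $a$ is symmetric, $a=0$ in $B$. It follows that $\la P\varphi',\varphi\ra=-iN\int(b\cdot e)\chi\chi'\,dx+O(1)$, and so $b=0$ in $B$.

In all cases we now have $P^t\varphi=q\varphi$ and $P\varphi'=q\varphi'$. These are bounded in $L^2\subset X^*$. By \eqref{eq:tozero} the right hand side of \eqref{eq:key} tends to zero, while the left hand side equals $|\int q\chi\chi'\,dx|$. Hence $q=0$ in $B$.
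\end{proof}

\section{Proofs of the Uniqueness Results}\label{sec:unique}

We keep the notation of Section \ref{sec:principle}. In both proofs we assume that $S\neq\emptyset$ and verify \eqref{eq:V} for a ball centred at a point of $S$. This contradicts Proposition \ref{prop:principle}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Here $U=G=\R^n$. Let $\omega$ and $d$ be as in Lemma \ref{lem:gain}. Suppose that $v\in X_\Omega\setminus\{0\}$ and that $H_2v$ or $H_1^tv$ vanishes outside $S$. Since $P_2$ and $P_1^t$ are local, $\supp Lv\subset S\cup\supp v$. Lemma \ref{lem:gain} gives
\begin{align*}
h_v(\omega)+d\leq\max\{h_S(\omega),h_v(\omega)\},
\end{align*}
and therefore $h_v(\omega)\leq h_S(\omega)-d$. Thus \eqref{eq:V} holds for $r=d/2$ and any $x_0\in S$ with $x_0\cdot\omega=h_S(\omega)$.
\end{proof}

\begin{rmk}
In Theorem \ref{thm:main} the operator $L$ need not be known in advance. Let $f_y,g_y$ be the translates by $y$ of two test functions. For large $|y|$ we have $\la\Lambda f_y,g_y\ra=\la Lf,g\ra+\la u^{f_y}-f_y,Lg_y\ra$, and $\|u^{f_y}-f_y\|_X\leq C\|Lf_y\|_{L^2(\Omega)}\to0$ as $|y|\to\infty$. Hence $\Lambda$ determines $L$.
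\end{rmk}

\begin{proof}[Proof of Theorem \ref{thm:partial}]
The set $G=U\cup\Omega$ is connected, and it meets $S$ because the coefficients of $P$ live in $\Omega$. Let $x_*\in U$ be at distance larger than $\delta$ from $\Omega$, and let $G_0$ be the component of $G\setminus S$ which contains $x_*$. By connectedness there is $x_0\in G\cap\p G_0$, and necessarily $x_0\in S$.

Let $v$ satisfy the hypothesis in \eqref{eq:V}. The set
\begin{align*}
Z=\{x\in G_0:\ \supp v\cap\overline{B_\delta(x)}=\emptyset\}
\end{align*}
is open and contains $x_*$. We show that it is closed in $G_0$. Given $x\in G_0\cap\overline Z$, choose $\rho\in(0,\delta)$ with $B_{2\rho}(x)\subset G_0$, and $y\in Z$ with $|x-y|<\rho$. In $B_\rho(y)\subset G_0$ the equation holds and $v=0$, so $Lv=0$ there. By Lemma \ref{lem:local}, $v=0$ in $B_{\delta+\rho}(y)\supset\overline{B_\delta(x)}$, which means that $x\in Z$.

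Hence $Z=G_0$, and so $v=0$ in $B_\delta(x_0)$. This is \eqref{eq:V} for any $r\leq\delta/2$ with $B_r(x_0)\subset G$.
\end{proof}

\part{Stability Estimates and Counterexamples}\label{part2}

\section{Quantitative Unique Continuation for Stable Operators}\label{sec:moments}

We use two classical facts. First, let $Y$ be a spherical harmonic of degree $\ell$. The Fourier transform preserves the class of functions $g(|x|)Y(x/|x|)$. Moreover, for $\beta>0$ the inverse Fourier transform of $|\xi|^\beta Y(\xi/|\xi|)$ equals $\Gamma_{\ell,\beta}|x|^{-n-\beta}Y(x/|x|)$ away from the origin, where
\begin{align}\label{eq:bochner}
\Gamma_{\ell,\beta}=i^\ell\,2^\beta\pi^{-n/2}\,\frac{\Gamma\big(\frac{\ell+\beta+n}{2}\big)}{\Gamma\big(\frac{\ell-\beta}{2}\big)}.
\end{align}
This is \cite[Chapter IV, Theorems 3.10 and 4.1]{SW71}, continued analytically in $\beta$. Second, let $J$ be holomorphic with $|J|\leq M$ in $\{|t|<t_1\}$, and let $I\Subset(0,t_1)$ be an interval. By the two constants theorem and interpolation,
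\begin{align}\label{eq:twoconst}
\sup_{|t|\leq t_1/2}|J(t)|\leq CM^{1-\theta_0}\|J\|_{L^2(I)}^{\theta_0},
\end{align}
with $C>0$ and $\theta_0\in(0,1)$ depending only on $I$ and $t_1$.

\begin{proof}[Proof of Theorem \ref{thm:stable} (i)]
We normalise $\|v\|_{H^s}=1$ and put $\eta=\|Lv\|_{H^{-s}(W)}$. Let $Y$ be a spherical harmonic of degree $\ell$, extended to $\C^n$ as a homogeneous polynomial, and let $\|Y\|$ denote its $L^2(\Sp)$ norm. Constants do not depend on $v$, $Y$, $\ell$ or on the index $j$ below.

\medskip
\emph{Step 1: Analyticity of the spherical moments.} Let $\Phi(x)=g(|x|)Y(x/|x|)$ with $g\in C_c^\infty((1,\infty))$. Since $\Phi$ vanishes near $\supp v$,
\begin{align*}
\la Lv,\Phi\ra=-\int v(y)\int_{\Sp}\int_0^\infty\Phi(y+\rho\omega)\frac{d\rho}{\rho^{1+2s}}\,\mu(d\omega)\,dy.
\end{align*}
For fixed $|y|\leq1$ and $\omega$ we substitute $r=|y+\rho\omega|>1$. With $t=1/r$ and
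\begin{align*}
\lambda=\sqrt{1-t^2\big(|y|^2-(y\cdot\omega)^2\big)},\qquad\sigma=\lambda-t\,y\cdot\omega,
\end{align*}
we have $\rho=r\sigma$ and $d\rho=dr/\lambda$. Hence
\begin{align}\label{eq:J}
\la Lv,\Phi\ra=\int_1^\infty g(r)\,J_Y(1/r)\,\frac{dr}{r^{1+2s}},\qquad J_Y(t):=-\int\!\!\int_{\Sp}v(y)\,\frac{Y(ty+\sigma\omega)}{\sigma^{1+2s}\lambda}\,\mu(d\omega)\,dy.
\end{align}
For complex $|t|<1$ the function $\lambda$ is holomorphic and non-zero. So is $\sigma$, because $\sigma\cdot(\lambda+t\,y\cdot\omega)=1-t^2|y|^2$. Also $|ty+\sigma\omega|\leq4$. Interior estimates for harmonic functions and homogeneity give $|Y(z)|\leq C^{\ell+1}\|Y\|$ for $z\in\C^n$ with $|z|\leq4$. Fixing $t_1\in(1/r_1,1)$, we conclude that $J_Y$ is holomorphic in the unit disc and
\begin{align}\label{eq:Jbound}
|J_Y(t)|\leq C^{\ell+1}\|Y\|\quad\mbox{for }|t|\leq t_1.
\end{align}

\medskip
\emph{Step 2: Propagation of smallness.} If $g$ is supported in $(r_1,r_2)$, then
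\begin{align*}
|\la Lv,\Phi\ra|\leq\eta\|\Phi\|_{H^1}\leq C(\ell+1)\eta\,\|g\|_{H^1}\|Y\|.
\end{align*}
We take $g(r)=\chi(r)^2\,\overline{J_Y(1/r)}$ with a fixed real cut-off function $\chi\in C_c^\infty((r_1,r_2))$, $\chi\neq0$. By \eqref{eq:Jbound} and Cauchy's estimates, $\|g\|_{H^1}\leq C^{\ell+1}\|Y\|$. Thus \eqref{eq:J} gives $\|J_Y\|_{L^2(I)}\leq C^{\ell+1}\eta^{1/2}\|Y\|$ on a fixed interval $I\Subset(0,t_1)$. Write $J_Y(t)=\sum_jJ_{Y,j}t^j$. By \eqref{eq:twoconst} and Cauchy's estimates, with $\theta=\theta_0/2$,
\begin{align}\label{eq:coeff}
|J_{Y,j}|\leq C^{\ell+j+1}\eta^\theta\|Y\|.
\end{align}

\medskip
\emph{Step 3: Identification of the coefficients.} Write $\hat v=\sum_jV_j$, where $V_j$ is a homogeneous polynomial of degree $j$. Fix $g\geq0$, $g\neq0$, as in Step 1. By \eqref{eq:J} and by Plancherel's theorem, for $R\geq1$,
\begin{align*}
R^{2s}\la Lv,\Phi(\cdot/R)\ra=\sum_jJ_{Y,j}R^{-j}\int g(r)\frac{dr}{r^{1+2s+j}}=(2\pi)^{-n}\int\psi(\xi)\hat v(\xi/R)\hat\Phi(-\xi)\,d\xi.
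\end{align*}
All derivatives of $\hat v$ are bounded on $\R^n$ and $\hat\Phi$ decays rapidly. So the last expression has an asymptotic expansion as $R\to\infty$, in which $R^{-j}$ has the coefficient $(2\pi)^{-n}\int\psi V_j\,\hat\Phi(-\xi)\,d\xi$. The function $\psi V_j$ is homogeneous of degree $j+2s$, and $\hat\Phi(-\xi)$ is a radial function times $Y(\xi/|\xi|)$. Hence only the component of $\psi V_j|_{\Sp}$ along $\overline Y$ contributes. Evaluating its contribution with \eqref{eq:bochner} and comparing coefficients, we obtain
\begin{align}\label{eq:ident}
J_{Y,j}=\Gamma_{\ell,j+2s}\int_{\Sp}\psi\,V_j\,Y.
\end{align}
If $\ell=j-2m$ with $0\leq m\leq j/2$, the reflection formula gives
\begin{align}\label{eq:gammalow}
|\Gamma_{\ell,j+2s}|=c\,2^{j}\,\Gamma\big(j-m+s+\tfrac n2\big)\,\Gamma(m+s+1)\geq c'\,2^j\,(j-m)!\,m!\geq c'\,j!.
\end{align}

\medskip
\emph{Step 4: Positivity.} On the sphere, $\overline{V_j}=\sum_{0\leq m\leq j/2}Y_m$, where $Y_m$ is a spherical harmonic of degree $j-2m$ and $\|Y_m\|\leq\|V_j\|$. Since $\psi\geq c>0$ on $\Sp$, the relations \eqref{eq:coeff}--\eqref{eq:gammalow} yield
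\begin{align*}
c\|V_j\|^2\leq\int_{\Sp}\psi|V_j|^2=\sum_m\int_{\Sp}\psi V_jY_m\leq\frac{C^{j+1}}{j!}\,\eta^\theta\|V_j\|.
\end{align*}
Summing over $j$, we find $\|\hat v\|_{L^2(B_N)}\leq\sum_jN^{j+n/2}\|V_j\|\leq Ce^{CN}\eta^\theta$. The frequencies $|\xi|\geq N$ contribute at most $CN^{-s}$ to $\|v\|_{L^2}$. Finally, Young's inequality gives $e^{CN}\eta^\theta\leq e^{C'N}\eta+N^{-s}$. This proves \eqref{eq:qucp}.
\end{proof}

\section{An Application: Runge Approximation and Logarithmic Stability}\label{sec:runge}

We pass from \eqref{eq:qucp} to the inverse problem by duality, following the scheme of \cite{RS20a,GR20}. Throughout this section $H_j=L+q_j=H_j^t$.

\begin{lem}\label{lem:runge}
In the setting of Theorem \ref{thm:stable} (ii), let $j\in\{1,2\}$, $\varphi\in C_c^\infty(\Omega)$ and $N\geq1$. There is $f\in\widetilde H^s(W)$ with
\begin{align*}
\|u_j^f-\varphi\|_{L^2(\Omega)}\leq CN^{-s}\|\varphi\|_{H^2},\qquad\|f\|_{H^s}\leq Ce^{CN}\|\varphi\|_{H^2}.
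\end{align*}
\end{lem}

\begin{proof}
For $F\in L^2(\Omega)$ let $v\in X_\Omega$ solve $H_jv=F$ in $\Omega$, and set $\mathcal TF=-Lv|_W$. By \eqref{eq:dual}, $\la \mathcal TF,f\ra=\la F,u_j^f\ra$ for $f\in\widetilde H^s(W)$. Since $\la F,\varphi\ra=\la v,H_j\varphi\ra$ and $\|H_j\varphi\|_{L^2}\leq C\|\varphi\|_{H^2}$, the estimate \eqref{eq:qucp} implies
\begin{align*}
|\la F,\varphi\ra|\leq C\|\varphi\|_{H^2}\big(e^{CN}\|\mathcal TF\|_{H^{-s}(W)}+N^{-s}\|F\|_{L^2}\big).
\end{align*}
We extend the functional $(\mathcal TF,F)\mapsto\la F,\varphi\ra$ to $H^{-s}(W)\times L^2(\Omega)$ by the Hahn--Banach theorem. This gives $f\in\widetilde H^s(W)$ and $w\in L^2(\Omega)$ with $\|f\|_{H^s}\leq Ce^{CN}\|\varphi\|_{H^2}$, $\|w\|_{L^2}\leq CN^{-s}\|\varphi\|_{H^2}$ and $\la F,\varphi\ra=\la F,u_j^f+w\ra$ for all $F$. Hence $\varphi-u_j^f=w$ in $\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stable} (ii)]
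Let $q=q_1-q_2$. We may assume that $\epsilon$ is small. Given $\varphi,\varphi'\in C_c^\infty(\Omega)$, we approximate them by $u_1^f$ and $u_2^g$ as in Lemma \ref{lem:runge}. By \eqref{eq:aless},
\begin{align*}
\Big|\int q\varphi\varphi'\,dx\Big|\leq C\big(e^{CN}\epsilon+N^{-s}\big)\|\varphi\|_{H^2}\|\varphi'\|_{H^2}.
\end{align*}
For $N=c|\log\epsilon|$ with $c$ small, the bracket is at most $C\tau$, where $\tau:=|\log\epsilon|^{-s}$. Let $\chi_\rho\in C_c^\infty(\Omega;[0,1])$ equal one at distance at least $\rho$ from $\p\Omega$, with $\|\chi_\rho\|_{C^2}\leq C\rho^{-2}$. Taking $\varphi=\chi_\rho e^{-ix\cdot\xi}$, $\varphi'=\chi_\rho$ and $\rho=\tau^{1/5}$, we obtain
\begin{align*}
|\hat q(\xi)|\leq C\rho+C\tau\rho^{-4}\la\xi\ra^2\leq C\tau^{1/5}\la\xi\ra^2.
\end{align*}
Splitting the frequencies at $|\xi|=R\geq1$ gives $\|q\|_{H^{-1}}^2\leq CR^{n+2}\tau^{2/5}+CR^{-2}$. Optimising in $R$ concludes the proof.
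\end{proof}

\section{Non-Uniqueness for Smooth Variable Kernels}\label{sec:cloak}

Instability in inverse problems is often derived from the fact that a smoothing operator is close to one of finite rank \cite{KRS21}. Here we change the Green's function slightly, so that its part which couples $\Omega'$ with the exterior has exactly finite rank.

Let $T=(-\D)^s+1$. Then $T^{-1}$ is the convolution with a real even function $\mathcal G$. Standard symbol estimates show that $\mathcal G$ is smooth away from zero and that all its derivatives are $O(|x|^{-n-2s})$ at infinity. Let $\mathcal K$ be the space of real smooth kernels $R$ on $\R^{2n}$ for which all the norms
\begin{align*}
|R|_m=\max_{|\alpha|\leq m}\sup_{x,y}\la x\ra^{n+2s}\la y\ra^{n+2s}|\p^\alpha R(x,y)|
\end{align*}
are finite. We identify kernels with integral operators. Splitting the singular integral for $(-\D)^s$ at $|z|=1$ shows that
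\begin{align}\label{eq:K1}
|TR|_m+|RT|_m\leq C_m|R|_{m+2}.
\end{align}
If $R,R'\in\mathcal K$ and $Q$ is a real bounded operator on $L^2$, the Cauchy--Schwarz inequality gives
\begin{align}\label{eq:K2}
|RQR'|_m\leq C|R|_m\|Q\|_{L^2\to L^2}|R'|_m.
\end{align}

\begin{proof}[Proof of Theorem \ref{thm:cloak}]
We argue in three steps.

\medskip
\emph{Step 1: Modifying the Green's function.} Choose real $\chi,\eta\in C_c^\infty(\Omega)$ with $\chi=1$ on $\Omega'$ and $\eta=1$ near $\supp\chi$. Then
\begin{align*}
R_0(x,y):=\chi(x)\,\mathcal G(x-y)\,(1-\eta(y))
\end{align*}
belongs to $\mathcal K$. We expand $R_0$ into a Fourier series in $x$ on a large cube, and multiply the symmetric partial sums by a cut-off function in $x$ which equals one on $\supp\chi$. This gives finite rank kernels $Z_0\in\mathcal K$ with $|R_0-Z_0|_{k+4}$ as small as we wish. Put
\begin{align*}
R_1=(R_0-Z_0)+(R_0-Z_0)^t,\qquad\varrho(x)=\int R_1(x,y)\,dy.
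\end{align*}
We fix a real $\phi\in C_c^\infty(\R^n)$ with integral one and define
\begin{align*}
R=R_1-\varrho\otimes\phi-\phi\otimes\varrho+\Big(\int\varrho\,dx\Big)\,\phi\otimes\phi.
\end{align*}
Then $R\in\mathcal K$ is symmetric, $|R|_{k+4}$ is arbitrarily small, and
\begin{align}\label{eq:R}
\int R(x,y)\,dy=0,\qquad R=R_0+R_0^t+Z\quad\mbox{with $Z\in\mathcal K$ of finite rank.}
\end{align}
We may assume that $\|TR\|_{L^2\to L^2}\leq\frac12$, and we set
\begin{align*}
E:=\sum_{j\geq1}(TR)^jT=TRT+TR\,(1-TR)^{-1}\,TRT.
\end{align*}
By \eqref{eq:K1} and \eqref{eq:K2}, $E\in\mathcal K$ and $|E|_k\leq C|R|_{k+4}$, which we make smaller than $\epsilon$. Since $|x-y|\leq\la x\ra\la y\ra$, the kernel $K$ is then comparable to $|x-y|^{-n-2s}$. Each term of the series is symmetric and ends with the factor $RT$, whose kernel has integral zero in $y$ by \eqref{eq:R}. Hence $E$ is symmetric and $\int E(x,y)\,dy=0$. Consequently
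\begin{align*}
L_K+1=T+E,\qquad(1-TR)(T+E)=T.
\end{align*}

\medskip
\emph{Step 2: The solutions span a finite dimensional space on $\Omega'$.} Let $u\in H^s(\R^n)$ be such that $F:=(L_K+1)u$ vanishes in $\Omega$. By the last identity, $u=T^{-1}F-RF$. As $\chi F=\eta F=0$, we have $R_0^tF=0$, and $R_0F=T^{-1}F$ in $\Omega'$. Thus \eqref{eq:R} gives $u=-ZF$ in $\Omega'$. So $u|_{\Omega'}$ lies in the span of finitely many real functions $w_1,\dots,w_m$, which do not depend on $u$.

\medskip
\emph{Step 3: Counting parameters.} Let $\mathcal S:L^2(\Omega')\to L^2(\Omega')$ be the solution operator of the Dirichlet problem for $L_K+1$ in $\Omega$, restricted to $\Omega'$. Its norm is at most one because $L_K\geq0$. Let $u_p^f$ and $\Lambda_p$ denote the solutions and the Dirichlet-to-Neumann map for the potential $1+p$. In $\Omega'$ we have $u_p^f=(1+\mathcal Sp)^{-1}u_0^f$. The proof of \eqref{eq:aless} applies to $L_K$ without change and gives
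\begin{align*}
\la(\Lambda_p-\Lambda_0)f,g\ra=\la p(1+\mathcal Sp)^{-1}u_0^f,u_0^g\ra.
\end{align*}
By Step 2, $\Lambda_p$ is therefore determined by the $m^2$ real numbers $\la p(1+\mathcal Sp)^{-1}w_i,w_j\ra$, which depend continuously on $p$. We restrict $p$ to a small sphere in a real subspace of $C_c^\infty(\Omega')$ of dimension $m^2+1$. The Borsuk--Ulam theorem yields $p\neq0$ with $\Lambda_p=\Lambda_{-p}$.
\end{proof}

\begin{rmk}\label{rmk:oneD}
The same counting shows that both hypotheses of Theorem \ref{thm:main} are needed. Let $n=1$, $A=0$ and $\Omega=(0,4)$.
\begin{enumerate}[label=(\roman*)]
\item For $\nu=\frac12e^{-|z|}dz$ we have $\psi=\xi^2/(1+\xi^2)$. This operator satisfies \eqref{eq:E} but is not strictly nonlocal. Applying $1-\p_x^2$ shows that solutions of $Lu=0$ in $\Omega$ are affine there. Step 3 then produces a small potential $p\neq0$ such that $p$ and $-p$ have the same data.
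\item For $\nu=\delta_1+\delta_{-1}$ the operator is strictly nonlocal, but \eqref{eq:E} fails. If $q$ is constant on each of the four unit intervals in $\Omega$, the equation splits into identical difference equations, and $\Lambda$ is determined by a symmetric $2\times2$ matrix. This is a continuous map from four parameters to three, so it is not injective near $q=0$.
\end{enumerate}
\end{rmk}

\end{document}
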